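# Inverse and re-entrant transitions induced by spatio-temporal bounded noises in the real Ginzburg–Landau model: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real Ginzburg–Landau lattice model additively forced by Cai–Lin and Tsallis–Borland bounded noises. Simulations by de Franciscis and d'Onofrio indicated that order is lost when the correlation time $\tau$ grows, and that it can be lost and then regained when the correlation length $\lambda$ grows. We prove both effects in suitable parameter ranges, with bounds independent of the lattice size. In the disordered regime there is a unique stationary state, which attracts all solutions exponentially fast. In the ordered regime, order lasts for an exponentially long time on the square lattice, and forever on a stack of square lattices coupled along a tree. On the stack, both effects are therefore genuine phase transitions. We also prove that, contrary to what histograms suggest, spatial coupling never makes a bimodal Cai–Lin noise unimodal.

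## I. Introduction

Random forcing can change the qualitative behavior of a nonlinear system [1] and, in extended systems, induce phase transitions [2]. The real Ginzburg–Landau (GL) equation is a standard test case. When it is forced by Gaussian colored noise of fixed intensity, both temporal and spatial correlations favor order [2].

Many physical and biological fluctuations are bounded. De Franciscis and d'Onofrio [3] introduced spatial versions of the Cai–Lin and Tsallis–Borland bounded noises and simulated them on a $40\times40$ lattice. They reported three effects:

1. Increasing $\lambda$ turns a bimodal noise distribution into a unimodal one.
2. Increasing $\tau$ drives the GL field from order to disorder, the inverse of the Gaussian behavior.
3. Increasing $\lambda$ can produce a re-entrant order/disorder/order transition.

Their subsequent study of sine-Wiener noise [4] is also numerical. Quenched additive noise has been analyzed in mean field [5].

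Rigorous work has addressed neighboring questions. The boundary behavior of the zero-dimensional Tsallis–Borland noise was settled in [6]. Synchronization by noise is known for many order-preserving systems, including GL equations with Gaussian forcing on bounded domains [7–9]. Infinite-volume uniqueness is known for white-noise $\phi^4$ dynamics at high temperature [10,11]. To our knowledge, neither effect 2 nor effect 3 has been proved. These noises are colored and non-Gaussian, and no formula for the stationary law of the field is available.

Our first aim is to find the exact boundary exponent of the coupled Cai–Lin noise, which shows that effect 1 does not hold literally (Theorem 1). Our second aim is to prove effects 2 and 3 (Theorems 2 and 3). On $\mathbb Z^d$ we prove that order is exponentially long-lived, but not that it is permanent. The proofs are in the Supplementary Materials (SM).

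## II. Background on temporal bounded noise

### A. The Tsallis–Borland noise

For $q\in[0,1)$ put $\beta=1/(1-q)\ge1$. The Tsallis–Borland noise [12] solves

$$d\xi=-\frac{\xi}{\tau(1-\xi^2/B^2)}\,dt+\frac{B}{\sqrt{\beta\tau}}\,dW. \tag{1}$$

Its stationary density is proportional to $(B^2-\xi^2)^\beta$, and its correlation time is proportional to $\tau$. The solution stays in $(-B,B)$. This fails for $q<0$ [6], so we exclude that range.

### B. The Cai–Lin noise

For $\delta>-1$ put $a=1+\delta$. The Cai–Lin noise [13] solves

$$d\xi=-\frac{\xi}{\tau}\,dt+\sqrt{\frac{B^2-\xi^2}{a\tau}}\,dW. \tag{2}$$

Its stationary density is proportional to $(B^2-\xi^2)^\delta$. For $\delta<0$ this density has two "horns" at $\pm B$.

## III. Spatio-temporal colored noise: lattices and definitions

We use two families of lattices.

- **Euclidean lattices** are $\mathbb Z^d$ and the tori $(\mathbb Z/N\mathbb Z)^d$, $N\ge3$. Each edge has weight $w_{ij}=h^{-2}$, where $h$ is the lattice spacing.
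- **Stacked lattices** are $\mathbb Z^d\times\mathbb T_6$, where $\mathbb T_6$ is the 6-regular tree. Edges within a layer have weight $h^{-2}$, and edges along the tree have weight $1$. The case $d=0$ is the Bethe lattice.

All of these are Cayley graphs. We write

$$\nabla^2u_i=\sum_jw_{ij}(u_j-u_i),\qquad K=\sum_jw_{ij},\qquad \ell=\lambda^2/2.$$

The spatio-temporal Cai–Lin noise of [3] is

$$d\xi_i=\frac1\tau\big(\ell\nabla^2\xi-\xi\big)_i\,dt+\sqrt{\frac{B^2-\xi_i^2}{a\tau}}\,dW_i, \tag{3}$$

with independent Brownian motions $W_i$. We normalize $\lambda$ as in the supplement of [3]. We consider the Tsallis–Borland noise only at $\lambda=0$, that is, as independent copies of (1).

In the variables $(1-\xi_i/B)/2$, Eq. (3) is the stepping stone model of population genetics [14]. It has a pathwise unique strong solution with values in $[-B,B]$ [15]. By the Yamada–Watanabe argument, two solutions with the same $W$ satisfy $\mathbb E|\xi_i-\xi_i'|\le2Be^{-t/\tau}$. Hence there is a unique stationary solution, and it is a function of $W$ that commutes with the lattice symmetries. All noises below are stationary.

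Let $\mu$ be the spectral measure of $-\nabla^2$ at a site. Define the stochastic kernel $\Gamma=(1-\ell\nabla^2)^{-1}$ and the numbers

$$g=\Gamma(0,0)=\int\frac{\mu(d\omega)}{1+\ell\omega},\qquad J=\sum_j\Gamma(0,j)^2=\int\frac{\mu(d\omega)}{(1+\ell\omega)^2}.$$

## IV. Statistical features of the spatio-temporal noise

The covariance of (3) is classical in genetics [14]. In our notation (SM 1),

$$\mathbb E\,\xi_i(t)\xi_j(0)=\frac{B^2}{2a+g}\Big[\Gamma\,e^{-|t|(1-\ell\nabla^2)/\tau}\Big](i,j).$$

In particular,

$$\mathbb E\,\xi_i^2=\frac{B^2g}{2a+g},\qquad \sum_j\int_{-\infty}^{\infty}\mathbb E\,\xi_0(t)\xi_j(0)\,dt=\frac{2B^2\tau}{2a+g}. \tag{4}$$

On an infinite lattice $g$ decreases from $1$ to $0$ as $\lambda$ grows. Coupling therefore lowers the local variance. At the same time it *raises* the power of the long-wavelength modes, by a factor of up to $1+1/(2a)$. It does so by pulling the noise away from $\pm B$, where the random term in (3) vanishes. This effect drives the re-entrance proved below.

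Although the variance tends to zero, the horns survive.

**Theorem 1.** *For the noise (3), on every lattice of Sec. III and for every $\lambda\ge0$,*

$$\lim_{\varepsilon\downarrow0}\frac{\log\mathbb P(\xi_i\ge B-\varepsilon)}{\log\varepsilon}=1+\delta .$$

*Consequently, if $\delta<0$, the law of $\xi_i$ is not unimodal for any $\lambda$.*

The consequence holds because a symmetric unimodal law on $[-B,B]$ gives mass at most $\varepsilon/(2B)$ to $[B-\varepsilon,B]$. Thus coupling concentrates the mass near the center without removing the singularities at the edges. A histogram of finite resolution can miss them. For the related question of which boundaries a two-site model can reach, see [16].

## V. Bounded-noise-induced transitions in the time-dependent Ginzburg–Landau model

The model is

$$\dot\psi_i=\tfrac12\nabla^2\psi_i+f(\psi_i)+\xi_i,\qquad f(x)=\tfrac12(x-x^3). \tag{5}$$

We take $B\ge1$ and set $b=1+(2B)^{1/3}$. Since $f(b)<-B$, the range $[-b,b]$ is invariant and absorbs all bounded initial data. We consider solutions with values in this range.

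Let $\psi^\pm$ be the solutions started from $\pm b$. By the comparison principle, every solution with the same noise lies between them. Starting them at a time that tends to $-\infty$ gives a largest and a smallest stationary state.

As in [3], we test order from the initial condition $\psi\equiv1$. For that solution we put $m(t)=\mathbb E\psi_0(t)$. On a torus, the order parameter of [3] is $M=\mathbb E|N^{-d}\sum_i\psi_i|\ge m$.

We call the model **disordered** if

$$\mathbb E\big[\psi_i^+(t)-\psi_i^-(t)\big]\le3b\,e^{-t/4}\qquad(t\ge0). \tag{6}$$

In that case the stationary state is unique and $|m(t)|\le\frac32be^{-t/4}$. On tori, the stationary value of $M$ tends to $0$ as $N\to\infty$ (SM 4).

We call the model **ordered at level $V$** if the solution started from $1$ satisfies, for all $t\ge0$,

$$m(t)\ge1-C\sqrt V\ge\tfrac12\qquad\text{(stacked lattices)}, \tag{7}$$

$$\mathbb P\big(|\psi_i(t)-1|>\tfrac13\big)\le C\,[B(1+K)(1+t)]^{d+1}e^{-c/V}\qquad\text{(Euclidean lattices)}. \tag{8}$$

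Here $c$ and $C$ depend only on $d$. Under (7), the largest and smallest stationary states have magnetizations at least $\frac12$ and at most $-\frac12$. Under (8), as $V\to0$ with $B,K$ fixed, order persists for a time $e^{c'/V}$, uniformly in $N$.

We first vary the correlation time.

**Theorem 2 (inverse transition).** *Fix $d$, $h$ and the type of lattice. Fix either a Cai–Lin noise with $\delta>-1$, $\lambda\ge0$, or a Tsallis–Borland noise with $q\in[0,1)$, $\lambda=0$. There are $c,C>0$, independent of $N$, $B$ and $\tau$, such that:*

*(a) if $\tau\le cB^{-2}$, the model is ordered at level $CB^2\tau$;*

*(b) if $CB^{-2}\le\tau\le c\sqrt B$, the model is disordered.*

For every large $B$, increasing $\tau$ therefore destroys order. On stacked lattices this is a passage from coexistence to uniqueness, located at $\tau\asymp B^{-2}$.

In [3] the loss of order was attributed to the noise becoming quenched. For large $B$ it occurs while the noise is still much faster than the field. The control parameter is the power $B^2\tau$ in (4), which grows with $\tau$ at a fixed bound. In the Gaussian model of [2] this power is held fixed.

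We next vary the correlation length.

**Theorem 3 (re-entrant transition).** *Consider the Cai–Lin noise with $d=2$ and $h\le\frac12$. Put $S=B^2\tau h^2$ and $L=\log(1/h)$. There is an absolute constant $C$ with the following property. Suppose that*

$$Ch^2L\le1+\delta\le\frac SC,\qquad S\le\frac1{CL},\qquad B\ge h^{-4}, \tag{9}$$

*and, on a torus, that $N\ge h^{-1}(1+\delta)^{-1/2}$. Then the model is*

*(i) ordered at level $CSL$ for $\lambda=0$;*

*(ii) disordered for $1\le\lambda\le2$;*

*(iii) ordered at level $CSL$ for every $\lambda\ge(1+\delta)^{-1/2}$.*

For example, (9) holds for all small $h$ if

$$\delta=-1+h,\qquad B=h^{-4},\qquad \tau=h^{13/2},$$

which gives $S=h^{1/2}$. On $\mathbb Z^2\times\mathbb T_6$, the number of stationary states then goes from at least two, to one, and back to at least two as $\lambda$ grows.

Take the same parameters on $\mathbb Z^2$, or on any torus with $N\ge h^{-3/2}$. For $\lambda=0$ and for $\lambda\ge h^{-1/2}$, Eq. (8) gives $m(t)\ge\frac12$ up to time $\exp(h^{-1/3})$. For $1\le\lambda\le2$, the magnetization is lost in a time $O(\log(1/h))$.

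The three regimes can be read from (4). At $\lambda=0$ the noise sticks near $\pm B$, and the field averages it over about $h^{-2}$ independent sites. At $\lambda\approx1$ the long-wavelength power has grown by a factor of order $1/(1+\delta)$, on exactly the scale to which the field responds. At large $\lambda$ this power is confined to a band of wavenumbers that is too narrow to matter.

## VI. Concluding remarks

We have proved that the inverse and re-entrant effects observed in [3] occur independently of the lattice size, and that they are phase transitions on stacked lattices. We have also identified a mechanism for re-entrance and corrected the reported transition to unimodality.

The results have three limitations.

- On $\mathbb Z^d$ we do not prove the existence of two stationary states for $B\ge1$. For $B\le1/(3\sqrt3)$ this is elementary, because the condition $\psi\ge1/\sqrt3$ is then preserved.
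- The constants are not optimized. We do not claim that the theorems cover the values simulated in [3], and Theorem 3 requires $h$ and $1+\delta$ to be small.
- We do not treat the nearly quenched range $\tau\gg\sqrt B$, or the spatially coupled Tsallis–Borland noise.

---

# Supplementary Materials

Let $P_t=e^{t\nabla^2/2}$. This is the kernel of a symmetric random walk with jump rate $K/2$. Let $\mathcal F_t$ be the history of the noise up to time $t$. Constants $c,C$ may change from line to line.

## SM 1. Distribution of the noise

**Covariance.** Put $Q_t=e^{-t(1-\ell\nabla^2)/\tau}$. The stationary solution of (3) is the convolution of $Q$ with the martingale term of (3). The mean quadratic variation of that term grows at rate $(B^2-\sigma^2)/(a\tau)$, where $\sigma^2=\mathbb E\xi_i^2$.

Since $\int_0^\infty Q_{2u}\,du=\tau\Gamma/2$, the equal-time covariance is $(B^2-\sigma^2)\Gamma/(2a)$. Its diagonal gives $\sigma^2=B^2g/(2a+g)$. Applying $Q_{|t|}$ gives the formula of Sec. IV.

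**Proof of Theorem 1.** Put $x_i=(1-\xi_i/B)/2$. For $y\in[0,1]$, let $X_i^y$ solve

$$dX=\frac1\tau\Big[\ell K(y-X)+\tfrac12-X\Big]dt-\sqrt{\frac{X(1-X)}{a\tau}}\,dW_i.$$

This diffusion is reversible with respect to

$$\pi_y=\mathrm{Beta}\big(a(1+2\ell Ky),\ a(1+2\ell K(1-y))\big).$$

The process $x_i$ solves the same equation with $y$ replaced by the weighted mean of its neighbors. We use the one-dimensional comparison theorem [17, Ch. VI]. It states that two equations with the same Brownian motion and the same $\frac12$-Hölder diffusion coefficient have ordered solutions, provided their initial values and their Lipschitz drifts are ordered.

*Upper bound.* Start $X_i^0$ from $0$. Then $x_i\ge X^0_i$. Letting $t\to\infty$ gives $\mathbb P(x_i\le\varepsilon)\le\pi_0[0,\varepsilon]\le C\varepsilon^a$.

*Lower bound.* Fix $y\in(0,1)$. For each neighbor $j$ of $i$, start $X_j^1$ from $1$ at time $0$, so that $x_j\le X_j^1$. Let $\Omega$ be the event that all these $X_j^1$ stay below $y$ during $[1,2]$. It has positive probability, because the diffusions are independent and nondegenerate in $(0,1)$. It is also independent of $W_i$.

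On $\Omega$, comparison gives $x_i(2)\le X^y_i(2)$, where $X_i^y$ is started from $1$ at time $1$. Hence

$$\mathbb P(x_i\le\varepsilon)\ge\mathbb P(\Omega)\,\mathbb P_1\big(X^y(1)\le\varepsilon\big).$$

Starting from $1$, the process $X^y$ is below $\frac12$ at time $\frac12$ with positive probability. For the remaining half unit of time, monotonicity in the starting point and reversibility give

$$\mathbb P_{1/2}\big(X^y(\tfrac12)\le\varepsilon\big)\ge\int_{1/2}^1\mathbb P_u\big(X^y(\tfrac12)\le\varepsilon\big)\pi_y(du)\ge\pi_y[0,\varepsilon]\;\mathbb P_0\big(X^y(\tfrac12)\ge\tfrac12\big).$$

Therefore $\mathbb P(x_i\le\varepsilon)\ge c_y\,\varepsilon^{a(1+2\ell Ky)}$ with $c_y>0$. Take logarithms, let $\varepsilon\downarrow0$, and then let $y\downarrow0$. ∎

## SM 2. A transformation of the noise

We use the corrector method of diffusion approximation [18]. In this section $x_i=\xi_i/B$.

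**Lemma 1.** *Both noises can be written as*

$$\xi\,dt=-dY+\Gamma\,d\mathcal M,\qquad |Y_i|\le\tau B.$$

*The $\mathcal M_j$ are orthogonal continuous martingales with $d[\mathcal M_j]=\Theta v_j\,dt$ and $0\le v_j\le1$. Moreover, $\mathbb E[v_j(t)\mid\mathcal F_s]\ge v_*$ whenever $t\ge s+\tau$. The constants are as follows.*

- *Cai–Lin: $\Theta=B^2\tau/a$ and $v_*=a/(2a+1)$. If $g\le a$, one may take $v_*=1/3$.*
- *Tsallis–Borland: $\Theta=B^2\tau\beta/(\beta+1)^2$ and $v_*=1/9$.*

*Proof.* For the Cai–Lin noise take $Y=\tau\Gamma\xi$. Then $v_j=1-x_j^2$. Put $y_j=\mathbb E[x_j^2\mid\mathcal F_s]$. Since $2x\nabla^2x\le\nabla^2(x^2)$, Itô's formula gives

$$\tau\dot y\le\ell\nabla^2y-(2+1/a)y+1/a.$$

For $t\ge s+\tau$ the maximum principle yields $1-y_j\ge\frac{2a}{2a+1}(1-e^{-2})\ge\frac a{2a+1}$. Alternatively, the convolution formula of SM 1, started at time $s$, gives $y_j\le e^{-2}+g/(2a)$. This is at most $2/3$ if $g\le a$.

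For the Tsallis–Borland noise $\Gamma$ is the identity. Take $Y_j=\tau B\frac{\beta}{\beta+1}(x_j-x_j^3/3)$. Itô's formula gives the decomposition, with $v_j=(1-x_j^2)^2$. It also gives

$$\tau\dot y_j=-2\,\mathbb E\Big[\frac{x_j^2}{1-x_j^2}\,\Big|\,\mathcal F_s\Big]+\frac1\beta\le-2y_j+1. \tag{S1}$$

Hence $y_j\le e^{-2}+\frac12\le\frac23$ for $t\ge s+\tau$, and Jensen's inequality gives $v_*=1/9$. ∎

Define

$$D=\Theta J,\qquad A=\tau B(3+K).$$

We need two linear responses to the noise:

$$z(t)=\int_0^te^{-(t-r)}P_{t-r}\,\xi(r)\,dr,\qquad Z(s,t)=\int_s^tP_{t-r}\,\xi(r)\,dr .$$

Insert Lemma 1 and integrate the $dY$ term by parts, using $\|\frac12\nabla^2\|_{\infty\to\infty}\le K$. For $t-s\le1$ we obtain

$$|Z_i(s,t)-I_i(s,t)|\le A,\qquad I(s,t)=\int_s^tP_{t-r}\Gamma\,d\mathcal M(r). \tag{S2}$$

The variable $I_i(s,t)$ is the final value of a continuous martingale whose quadratic variation is at most $D(t-s)$. Its even conditional moments are therefore bounded by those of a Gaussian with that variance.

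In the same way, $z_i(t)$ differs by at most $A$ from the final value of a martingale with quadratic variation at most $D/2$. By the exponential martingale inequality,

$$\mathbb P\big(|z_i(t)|>\sqrt V+y\big)\le2e^{-y^2/V}\qquad(y,t\ge0) \tag{S3}$$

holds with $V=\max(A^2,D)$.

At $\lambda=0$ this bound deteriorates as $a\to0$, so we need a second one. It is a Hoeffding-type estimate for reversible processes (cf. [19]).

**Lemma 2.** *For the Cai–Lin noise at $\lambda=0$, (S3) holds with $V=4B^2\tau\int(2+\omega)^{-1}\mu(d\omega)$.*

*Proof.* The generator $\mathcal L$ of (2) is self-adjoint in $L^2$ of the stationary law. Its eigenfunctions are the Gegenbauer polynomials, with eigenvalues $-[n+n(n-1)/(2a)]/\tau$. Its spectral gap is thus $1/\tau$.

Let $\|w\|=1$ and $s^2=\operatorname{Var}w$. Since $\xi$ has mean zero,

$$|\langle\xi,w^2\rangle|=|\langle\xi,w^2-1\rangle|\le B\|w-1\|\,\|w+1\|=2Bs.$$

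For real $k$ it follows that

$$\langle w,(\mathcal L+k\xi)w\rangle\le-s^2/\tau+2|k|Bs\le k^2B^2\tau .$$

Apply this energy estimate to the Feynman–Kac equation. For deterministic continuous $k(r)$ it gives

$$\mathbb E\exp\int k\,\xi\,dr\le\exp\Big(B^2\tau\int k^2\,dr\Big).$$

The sites are independent, so

$$\log\mathbb Ee^{\theta z_i(t)}\le\theta^2B^2\tau\int_0^\infty e^{-2u}\sum_jP_u(i,j)^2\,du=\theta^2V/4 .$$

Chernoff's bound completes the proof. ∎

## SM 3. Weak noise preserves order

**Lemma 3.** *There is an absolute constant $V_0>0$ such that, if (S3) holds with $V\le V_0$, the model is ordered at level $V$.*

*Proof.* Put $\phi=\psi-z$. Then $\phi(0)=1$ and

$$\dot\phi=\tfrac12\nabla^2\phi+f(\phi+z)+z. \tag{S4}$$

*Euclidean lattices.* Let $\tilde z$ be $z$ clipped to $[-\frac18,\frac18]$. Let $\tilde\phi$ solve (S4) with $\tilde z$ in place of $z$. We have $f(1-y)=y-\frac32y^2+\frac12y^3$. Hence $f(\tilde\phi+\tilde z)+\tilde z$ is positive at $\tilde\phi=\frac78$ and negative at $\tilde\phi=\frac98$. Therefore $|\tilde\phi-1|\le\frac18$ at all sites and times.

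Since $f'\le\frac12$ and $|z|\le B$, the difference $u=|\phi-\tilde\phi|$ satisfies

$$\dot u\le\tfrac12\nabla^2u+\tfrac12u+CB^3\mathbf 1_{\{|z|>1/8\}}.$$

Suppose that $|z|\le\frac18$ within graph distance $n$ of $i$ during $[0,t]$. The walk makes more than $n$ jumps by time $t$ with probability at most $e^{-n+Kt}$. Thus $u_i(t)\le CB^3te^{t/2-n+Kt}$.

Put $H=B(1+K)(1+t)$ and choose $n=\lceil CH\rceil$ so that $u_i(t)\le\frac1{12}$. Then $|\psi_i(t)-1|\le\frac18+\frac18+\frac1{12}=\frac13$.

Finally, $|\dot z|\le(K+2)B$. The supposition therefore holds if $|z|\le\frac1{16}$ on a space-time grid of at most $CH^{d+1}$ points. A union bound with (S3) gives (8).

*Stacked lattices.* We use the following result [20]. Consider a square-integrable field on the $k$-regular tree that is an automorphism-equivariant function of independent, identically distributed vertex labels. Its correlation at neighboring vertices is at most $2\sqrt{k-1}/k$ in absolute value.

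Take as the label of a tree vertex all the randomness in its layer. The edges within layers contribute with the favorable sign. We obtain

$$\mathbb E\big[(\phi_0-\mathbb E\phi_0)\nabla^2\phi_0\big]\le-\omega_0\operatorname{Var}\phi_0,\qquad\omega_0=6-2\sqrt5>1. \tag{S5}$$

From now on we omit the site index. By (S3), $\|z\|_{L^{10}}\le C\sqrt V$. Translation invariance and Hölder's inequality give $\mathbb E[\phi^7\nabla^2\phi]\le0$. Young's inequality then gives

$$\frac d{dt}\mathbb E\phi^8\le-2\,\mathbb E\phi^{10}+C,$$

so $\mathbb E\phi^8\le C$ for all $t$.

The remainder $\mathcal R=f(\phi+z)-f(\phi)+z$ obeys $|\mathcal R|\le C|z|(1+\phi^2+z^2)$. Hence $\|\mathcal R\|_{L^2}\le C\sqrt V$. Since $f'\le\frac12$, we also have $\operatorname{Cov}(\phi,f(\phi))\le\frac12\operatorname{Var}\phi$. With (S5),

$$\frac d{dt}\operatorname{Var}\phi\le-(\omega_0-1)\operatorname{Var}\phi+C\sqrt{V\operatorname{Var}\phi}.$$

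It follows that $\operatorname{Var}\phi\le CV$ for all $t$.

Now $m=\mathbb E\phi$, because $\mathbb Ez=0$. The moment and variance bounds give $|\mathbb Ef(\phi)-f(m)|\le C\sqrt V$. Therefore $\dot m\ge f(m)-C\sqrt V$. Since $m(0)=1$ and $f(1-y)\ge y/2$ on $[0,\frac13]$, we obtain (7) for small $V$. ∎

## SM 4. Strong noise produces disorder

Comparing the extremal solutions through a linear equation is a familiar approach to synchronization [7,9,11]. The next lemma reduces (6) to showing that the field is large with a fixed positive probability, which may be small.

**Lemma 4.** *Let $\rho\in(0,\frac12]$, and define $R=R(\rho)>0$ by $e^{-3\rho R^2/16}=\rho/4$. Suppose that for every $t\ge0$, almost surely,*

$$\frac2\rho\int_{\rho/2}^\rho\sum_jP_s(0,j)\,\mathbb P\big(|\psi_j^+(t+s)|\le R\mid\mathcal F_t\big)\,ds\le1-\rho. \tag{S6}$$

*Then (6) holds.*

*Proof.* The difference $\chi=\psi^+-\psi^-\ge0$ solves

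$$\dot\chi=\tfrac12\nabla^2\chi+\tfrac12(1-U)\chi,\qquad U=(\psi^+)^2+\psi^+\psi^-+(\psi^-)^2\ge\tfrac34(\psi^+)^2 .$$

Let $G(i,j)\ge0$ be the propagator of this linear equation from time $t$ to time $t+\rho$. Let $\gamma$ be an independent walk with kernel $P$, started at $0$. The Feynman–Kac formula and Jensen's inequality in the time variable give

$$\sum_iG(i,0)=\mathbb E_\gamma\,e^{\frac12\int_0^\rho(1-U_{\gamma_s}(t+s))ds}\le e^{\rho/2}\,\frac2\rho\int_{\rho/2}^\rho\sum_jP_s(0,j)\,e^{-3\rho\,\psi_j^+(t+s)^2/16}\,ds .$$

By (S6), the conditional mean of this sum given $\mathcal F_t$ is at most $e^{\rho/2}(1-\rho+\rho/4)\le e^{-\rho/4}$.

The law of $(G,\chi(t))$ is invariant under the group of the Cayley graph. Translating the $j$-th term by $j^{-1}$ gives

$$\mathbb E\chi_0(t+\rho)=\sum_j\mathbb E[G(0,j)\chi_j(t)]=\mathbb E\Big[\chi_0(t)\sum_iG(i,0)\Big]\le e^{-\rho/4}\,\mathbb E\chi_0(t).$$

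Between multiples of $\rho$, the mean grows at rate at most $\frac12$. Since $\chi(0)=2b$ and $2e^{3/8}<3$, Eq. (6) follows. ∎

We verify (S6) first for fast noise. The constants must not depend on $K$, because $K$ is large in Theorem 3.

**Lemma 5.** *Suppose that $\sum_j(P_u\Gamma)(0,j)^2\ge c_0J$ for $0\le u\le1$. There are $D_0\ge1$ and $\eta\in(0,1)$, depending only on $c_0v_*$, such that the model is disordered whenever*

$$D\ge D_0,\qquad A\le\eta D^{1/4},\qquad2\tau\sqrt D\le\eta. \tag{S7}$$

*Proof.* Put $T=D^{-1/2}\le1$ and write $\psi=\psi^+$. The constants $C$ in this proof are absolute.

*Step 1: a moment bound that does not depend on the past.* We have $(x+y)^3\ge x^3/4-|y|^3$ for $x\ge0$. Together with Young's inequality, this gives

$$\operatorname{sgn}(x)f(x+y)\le-\frac{|x|}r+C\big(r^{-3/2}+|y|^3\big)\qquad(0<r\le1).$$

Fix $s\ge0$ and put $Z_r=Z(s,s+r)$ and $\phi(r)=\psi(s+r)-Z_r$. Then $\dot\phi=\frac12\nabla^2\phi+f(\phi+Z_r)$. Consequently,

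$$\frac d{dr}\big(r|\phi|\big)\le\tfrac12\nabla^2\big(r|\phi|\big)+Cr\big(r^{-3/2}+|Z_r|^3\big).$$

Integrating from $0$ to $T$,

$$|\phi(T)|\le CT^{-1/2}+C\int_0^TP_{T-r}|Z_r|^3\,dr .$$

By (S2), the conditional $L^9$ norm of each component of $Z_r$ is at most $C\sqrt{DT}+A\le CD^{1/4}$. Minkowski's inequality now yields

$$\mathbb E\big[|\psi_j(s+T)|^3\mid\mathcal F_s\big]\le CD^{3/4}. \tag{S8}$$

*Step 2: over a shorter time the noise dominates the drift.* Let $t\ge2T$ and $s=t-\eta T$. Duhamel's formula and (S2) give

$$\psi_j(t)=x+I+\mathcal E,\qquad x=(P_{t-s}\psi(s))_j,\qquad I=I_j(s,t),$$

with $|\mathcal E|\le A+\int_s^t(P_{t-r}|f(\psi(r))|)_j\,dr$. By (S8) and (S7),

$$\mathbb E\big[|\mathcal E|\mid\mathcal F_{t-2T}\big]\le A+C\eta TD^{3/4}\le C\eta D^{1/4}. \tag{S9}$$

Given $\mathcal F_s$, the value $x$ is fixed and $I$ is centered. Put $c_1=c_0v_*/2$. Since $\tau\le\eta T/2$, Lemma 1 and the hypothesis give

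$$\mathbb E[I^2\mid\mathcal F_s]\ge c_1\eta\sqrt D,\qquad\mathbb E[I^4\mid\mathcal F_s]\le3\eta^2D .$$

So $(x+I)^2$ has conditional mean at least $c_1(x^2+\eta\sqrt D)$. Its conditional second moment is at most $24(x^2+\eta\sqrt D)^2$. By the Paley–Zygmund inequality,

$$\mathbb P\Big(|x+I|\ge\sqrt{c_1\eta/2}\;D^{1/4}\,\Big|\,\mathcal F_s\Big)\ge\frac{c_1^2}{96}=:2\rho .$$

By (S9), $|\mathcal E|$ exceeds half of this threshold with conditional probability at most $C\sqrt{\eta/c_1}$. Choose $\eta$ so that this is at most $\rho$. Then

$$\mathbb P\Big(|\psi_j(t)|\ge\tfrac12\sqrt{c_1\eta/2}\;D^{1/4}\,\Big|\,\mathcal F_{t-2T}\Big)\ge\rho .$$

Choose $D_0$ so large that this threshold exceeds $R(\rho)$ and $2T\le\rho/2$. The tower property gives (S6). ∎

For slower noise we use a different argument. The field crosses a bounded interval quickly unless the noise is small, and the noise is rarely small.

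**Lemma 6.** *Fix the data of Theorem 2. There are $c,C>0$ such that the model is disordered whenever $C/B\le\tau\le c\sqrt B$.*

*Proof.* Take $\rho=\frac12$ and $R=R(\frac12)$. Fix a site $j$, and write $\psi=\psi_j^+$ and $x=\xi_j/B$. Below, integrals are over $[t,t+1]$ and expectations are conditional on $\mathcal F_t$.

For both noises,

$$dx=\tau^{-1}\alpha\,dt+\tau^{-1/2}\varsigma(x)\,dW,$$

where $\varsigma$ is bounded, and $\varsigma^2\ge c$ on $[-\frac12,\frac12]$. Moreover $\mathbb E\int|\alpha|\le C(1+\tau)$. For the Cai–Lin noise this holds because $\alpha$ is bounded. For the Tsallis–Borland noise it follows by integrating the equality in (S1), since $|x|/(1-x^2)\le1+x^2/(1-x^2)$.

Let $\varepsilon\le\frac12$. Apply the Itô–Tanaka formula to an even function whose second derivative is $\mathbf 1_{[-\varepsilon,\varepsilon]}$. Its first derivative is bounded by $\varepsilon$, so

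$$\mathbb E\int\mathbf 1_{\{|x|\le\varepsilon\}}\le C\varepsilon(1+\tau). \tag{S10}$$

Next let $F(\psi)$ be $\psi$ clipped to $[-R,R]$. Then

$$d\big(F(\psi)x\big)=\mathbf 1_{\{|\psi|\le R\}}\,x\dot\psi\,dt+F(\psi)\,dx .$$

When $|\psi|\le R$ we have $|\dot\psi-Bx|\le Kb+C\le CB^{1/3}$, and hence $x\dot\psi\ge Bx^2/2-C$. Integrating and taking expectations,

$$\mathbb E\int\mathbf 1_{\{|\psi|\le R\}}\,x^2\le\frac{C(1+\tau)}{B\tau}. \tag{S11}$$

Combine (S10) and (S11) with $\varepsilon=(B\tau)^{-1/3}$:

$$\mathbb E\int\mathbf 1_{\{|\psi|\le R\}}\le C(1+\tau)(B\tau)^{-1/3}.$$

For $s\le1$ we have $P_s(0,j)\le e^{K/2}P_1(0,j)$. The left side of (S6) is therefore at most $C(1+\tau)(B\tau)^{-1/3}$. This is at most $\frac12$ in the stated range. ∎

**The order parameter on tori.** Assume (6). At each site, the stationary state is within $L^1$ distance $3be^{-s/4}$ of the solution started from $0$ a time $s$ earlier. By symmetry, that solution has mean zero.

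For fixed $s$, its value at $i$ can be approximated in $L^1$, uniformly in $N$, by a bounded function of the randomness within a fixed distance of $i$. To see this, set $\xi$ and $\psi$ to zero outside a large ball and apply Gronwall's inequality to the mean absolute differences.

The law of large numbers for finitely dependent fields then gives $\limsup_NM\le3be^{-s/4}$. Letting $s\to\infty$ shows that $M\to0$.

## SM 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** We have $(1+\ell K)^{-2}\le J\le1$. Hence $D\asymp B^2\tau$ and $A\asymp B\tau$, uniformly in $N$.

(a) If $B^2\tau\le1$, then $\tau\le1$ and $A^2\le CB^2\tau$. So (S3) holds with $V=CB^2\tau$, and Lemma 3 applies when $B^2\tau$ is small.

(b) Since $P_u(i,i)\ge e^{-K/2}$ for $u\le1$, Lemma 5 applies with $c_0=e^{-K}$. The conditions (S7) hold in a range $C'B^{-2}\le\tau\le c'B^{-2/3}$. Lemma 6 covers a range $C'B^{-1}\le\tau\le c'\sqrt B$. These ranges overlap for large $B$. If $C$ is large and $c$ is small, the range in (b) is empty unless $B$ is that large. ∎

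**Proof of Theorem 3.** On infinite lattices put $N=\infty$. In all cases $Nh\ge1$.

In the plane, the eigenvalues of $-\nabla^2$ are $h^{-2}(4-2\cos k_1-2\cos k_2)$. Counting wavenumbers gives

$$\mu[0,s]\le Ch^2\big(s+(Nh)^{-2}\big)\quad(s\ge0),\qquad\mu[0,13]\ge ch^2. \tag{S12}$$

On the stack, $\mu$ is the planar measure convolved with a probability measure on $[0,12]$. The planar measure gives mass at least $ch^2$ to $[0,1]$, so (S12) holds there too.

Integrating by parts in (S12), and using $\mu\le1$, gives

$$\int\frac{\mu(d\omega)}{2+\omega}\le Ch^2L,\qquad J\le Ch^2\big(\lambda^{-2}+(Nh)^{-2}\big). \tag{S13}$$

We also have $3+K\le7h^{-2}$ and $B\ge h^{-4}$. Hence $A\le7S$ and $\tau\le Sh^6$. Below, the constant in (9) is taken large compared with all the absolute constants that appear.

(i) By Lemma 2 and (S13), (S3) holds with $V=CSL$. This is small by (9), so Lemma 3 applies.

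(ii) Let $1\le\lambda\le2$. By (S13), $g\le Ch^2L\le a$, so we may take $v_*=1/3$. By (S12), for $u\le1$,

$$\sum_j(P_u\Gamma)(0,j)^2=\int\frac{e^{-u\omega}}{(1+\ell\omega)^2}\,\mu(d\omega)\ge ch^2 .$$

Together with (S13), this shows that $J\asymp h^2$ and that Lemma 5 applies with an absolute $c_0$.

It remains to check (S7). We have $D\asymp S/a$, so $D\ge D_0$ by (9). Next, $A\le7S\le\eta\le\eta D^{1/4}$. Finally $D\le Ch^{-2}$, so $2\tau\sqrt D\le CSh^5\le\eta$. The model is therefore disordered.

(iii) If $\lambda^2\ge1/a$ and $(Nh)^2\ge1/a$, then (S13) gives $D=B^2\tau J/a\le CS$. Thus (S3) holds with $V=\max(A^2,D)\le CS$, and hence with $V=CSL$. Lemma 3 applies. ∎
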